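# Masked Sensing for Compressive Robust Principal Component Analysis: Polynomial-Time Recovery at the Degrees-of-Freedom Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** In compressive robust principal component analysis (CRPCA), a rank-$r$ matrix and a $k$-sparse matrix of size $n_1\times n_2$ are to be recovered from linear measurements of their sum. The pair has $d=r(n_1+n_2-r)+k$ degrees of freedom, and known efficient methods need substantially more than $d$ measurements. We show that this gap closes when a fixed entrywise gain mask is placed in front of a partial Haar operator. The result covers every sparsity level $\rho<1$, every symmetric outlier law of finite variance, and well-conditioned rotationally invariant matrices whose rank is a sufficiently small constant fraction of the dimension. A polynomial-time decoder then recovers both matrices from $(1+\varepsilon)d$ measurements, with a noise sensitivity that does not grow with the dimension. For continuous signals, no linear scheme succeeds with fewer than $d$ measurements, and without noise $d+1$ suffice in polynomial time. The proof combines a general reduction from CRPCA to uncompressed robust PCA with a stable uncompressed decoder at linear rank.

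## I. Introduction

Many data matrices have low rank except for a set of grossly corrupted entries. Robust principal component analysis (RPCA) [2] splits such a matrix $X=L+S$ into a low-rank part $L$ and a sparse part $S$. In CRPCA, only $m<n=n_1n_2$ linear measurements of $X$ are available. We consider the large-system limit
$$\frac mn\to\alpha,\qquad \frac{n_1}{n_2}\to\beta,\qquad \frac r{n_1}\to\gamma,\qquad \frac kn\to\rho ,$$
in which the number of degrees of freedom per entry tends to
$$\alpha^\star=\rho+\gamma(1+\beta-\beta\gamma).$$

He, Ma and Yuan [1] proposed an improved turbo message passing (ITMP) algorithm and compared its phase transition with $\alpha^\star$. ITMP comes closer to this limit than the competing methods they test, but a visible gap remains. They attribute the gap to the cost of finding the support of $S$. We ask whether an efficient scheme has to pay this cost.

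The contributions of this paper are the following.

- **Contribution 1** *(The optimal phase transition).* For every $\rho<1$ and all $\gamma$ below a positive constant, every rate $\alpha>\alpha^\star$ is achievable in polynomial time with bounded noise sensitivity. No rate $\alpha<\alpha^\star$ is achievable by any linear scheme (Theorem 3). Without noise, we determine the optimal number of measurements to within one (Theorem 4).
- **Contribution 2** *(Reduction to the uncompressed problem).* At any rank and sparsity, a stable RPCA decoder for a submatrix that fits within the measurement budget gives a stable CRPCA decoder at every rate above $\alpha^\star$ (Theorem 1). For a long batch of matrices, the budget condition disappears (Corollary 1).
- **Contribution 3** *(Stable RPCA at linear rank).* We give an uncompressed decoder that tolerates any fraction $\rho<1$ of symmetric outliers. It amplifies adversarial noise by a factor independent of the dimension (Theorem 2).

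The mask divides $X$ into finitely many blocks with geometrically decreasing gains. At a given accuracy, the strong blocks have known structure and cost only their degrees of freedom. One block is treated as unstructured, and the weak blocks are negligible. As the accuracy improves, the structure of the unstructured block becomes known, and the surplus measurements it occupied pass to the next block. The surplus is therefore paid only once.

### A. Prior Work Related to Contribution 1

Compressive principal component pursuit succeeds with $O(d\log^2 n)$ measurements, for ranks below the linear regime [3]. Tanner and Vary [4] obtain $O(d\log(n/k))$ under an incoherence condition. McCoy and Tropp [5] give precise bounds for convex demixing in a randomly rotated model. The threshold of ITMP [1] comes from a state evolution that assumes i.i.d. errors at every iteration. None of these results reaches $\alpha^\star$.

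Dimension counts are known to be achievable with inefficient decoders [6], [7]. For vectors, spatial coupling achieves the information dimension efficiently. This was predicted by Krzakala et al. [8] and proved by Donoho, Javanmard and Montanari [9], and it is the closest precedent for Theorem 3. That analysis uses separable denoisers and only the empirical law of the entries, which does not detect low rank. We know of no earlier efficient scheme that attains $\alpha^\star$ for CRPCA.

### B. Prior Work Related to Contribution 2

Geometric power allocation with successive decoding comes from multiple-access communication and sparse superposition codes [10]. Column power allocation for compressed sensing was studied in [11], and the benefit of decaying amplitudes for iterative support detection in [12]. Solving RPCA on a seed submatrix and extending the solution by a Nyström formula is the $\ell_1$ filtering idea of [13]. Our use of Gordon's theorem [14] follows [15]. The new ingredient is a sequence of computable convex sets, each of which lies within small Gaussian width of a subspace of essentially optimal dimension.

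### C. Prior Work Related to Contribution 3

The guarantee in [2] and its extension to dense random-sign errors [16] require $r=O(n_1/\log^2 n)$. The stability bound in [17] grows with the dimension. At linear rank, He et al. [18] derive an RPCA phase diagram under a Gaussian equivalence conjecture. Our decoder covers only small rank fractions, but its guarantee is unconditional. It is initialized by applying an entrywise transform before PCA, as in [19].

### D. Organization and Notations

Section II presents the mask and the decoder, and Section III proves the reduction. Section IV treats the uncompressed problem. Section V determines the phase transition. The longer proofs are in the appendices.

The operator, Frobenius, nuclear and entrywise $\ell_1$ norms are $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|_1$. For vectors, $\|\cdot\|$ is the Euclidean norm. We write $\circ$ for the entrywise product, $M^+$ for the pseudoinverse, $M_{i\cdot}$ for a row, and $\mathsf s_r(M)$ for the $r$-th singular value. The map $\Pi_s$ clips singular values at $s$; it is the Euclidean projection onto $\{\|M\|\le s\}$. "Whp" means with probability tending to one.

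"Polynomial time" means polynomially many SVDs and semidefinite programs of polynomial size, which we treat as exact. The count is polynomial in $n$ and in the logarithm of the accuracy. The decoder knows the model parameters and a bound on the noise.

## II. Masked Sensing and Successive Localization for CRPCA

### A. System Model

**Assumption 1.** Let $n_1\le n_2$, $\beta\in(0,1]$, $\gamma,\rho\in(0,1)$ and $\kappa\ge1$.

1. $L=U\Sigma V^T$, where $U\in\mathbb R^{n_1\times r}$ and $V\in\mathbb R^{n_2\times r}$ are uniformly distributed with orthonormal columns. The diagonal matrix $\Sigma$ has its diagonal entries in $[\kappa^{-1},\kappa]\sqrt{n/r}$ whp.
2. The entries of $S$ are i.i.d. with law $(1-\rho)\delta_0+\rho\nu$, where $\nu(\{0\})=0$ and $\nu$ has a finite second moment.
3. $U,V,\Sigma,S$ are independent.

This includes the Gaussian-product and Bernoulli–Gaussian signals simulated in [1]. The relative power of $S$ and $L$ is arbitrary. Put $\Omega=\operatorname{supp}S$, $k=|\Omega|$ and $d=r(n_1+n_2-r)+k$. Then $d/n\to\alpha^\star$ in probability.

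The measurements are
$$y=\mathcal A(Z)+e,\qquad Z=D\circ X. \tag{1}$$
Here $\mathcal A$ is a partial Haar operator: its matrix consists of $m$ rows of a Haar orthogonal matrix independent of $(L,S)$. The mask $D$ is deterministic with entries in $(0,1]$. The noise $e$ is arbitrary. Taking all entries of $D$ equal to one gives the partial Haar model of [1].

For $t\in(\gamma,1)$, let $w=\lfloor tn_1\rfloor$ and write
$$L=\begin{pmatrix}L_{11}&L_{12}\\L_{21}&L_{22}\end{pmatrix},\qquad L_{11}\in\mathbb R^{w\times w}.$$
We partition $S$ and $X$ in the same way. Let $P$ and $Q$ be the orthogonal projections onto the column and row spaces of $L_{11}$.

**Definition 1 (Window decoder).** A *stable window decoder of size $t$* is a polynomial-time map $\mathcal W$ for which there is a constant $R$ such that, whp,
$$\|\mathcal W(X_{11}+E,\sigma)-L_{11}\|_F\le R\sigma\qquad\text{for all }\sigma>0\text{ and all }\|E\|_F\le\sigma. \tag{2}$$

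By permutation invariance, (2) then holds whp on any fixed $w\times w$ submatrix, which we call a window.

### B. The Mask

Fix a small $q>0$. Partition the entries into blocks $\mathcal B_0,\dots,\mathcal B_{K-1}$, in this order:

- the *seed* $\mathcal B_0=[w]\times[w]$;
- *upper strips*, which are groups of at most $w$ columns of the $(1,2)$ part;
- *left strips*, which are groups of at most $w$ rows of the $(2,1)$ part;
- *interior blocks*, which partition the $(2,2)$ part.

Every block other than the seed has at most $qn$ entries, and $K$ does not depend on $n$. The mask equals $\delta^j$ on $\mathcal B_j$, with $\delta\le1/2$ specified in (7). We write $M_{[j]}$ for the restriction of $M$ to $\mathcal B_j$.

Complete each strip to a window by adding fixed columns or rows of the seed. Whp, (2) holds on the seed and on all these windows. There is also a constant $b\ge1$ such that whp
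$$\|X\|_F\le bn_2,\qquad \|L\|\le b\sqrt{n_2},\qquad \mathsf s_r(L_{11})\ge\sqrt{n_2}/b. \tag{3}$$
The last bound holds because $t>\gamma$: by (F1) in Appendix A, the first $w$ rows of $U$ and of $V$ have singular values bounded away from zero. We work on these events in Sections II and III.

### C. Details for the Block Estimates

Suppose we have $\tilde Z$ with $\|\tilde Z-Z\|_F\le\tau$. Divide it entrywise by $D$ to obtain $\tilde X$, and put $\sigma_j=\tau\delta^{-j}$. On $\mathcal B_0\cup\dots\cup\mathcal B_j$, the matrix $\tilde X-X$ has Frobenius norm at most $\sigma_j$. We define $\hat L$ block by block.

- **Seed.** Let $\hat L_{11}$ be nearest to $\mathcal W(\tilde X_{11},\sigma_0)$ among rank-$r$ matrices whose nonzero singular values lie in $[b^{-1},b]\sqrt{n_2}$. One SVD computes it. Let $\hat P,\hat Q$ be the projections onto its column and row spaces.
- **Strip $j$.** Apply $\mathcal W(\cdot,\sigma_j)$ to $\tilde X$ on the window of the strip, and keep the part on the strip.
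- **Interior.** Set $\hat L_{22}=\Pi_{b\sqrt{n_2}}(\hat L_{21})\,\hat L_{11}^+\,\Pi_{b\sqrt{n_2}}(\hat L_{12})$.

Finally, set $\hat S=\tilde X-\hat L$.

**Lemma 1 (Block estimates).** There is $R_1\ge1$, depending only on $R$ and $b$, such that for every $j$
$$\|(\hat L-L)_{[j]}\|_F\le R_1\sigma_j,\qquad \|(\hat S-S)_{[j]}\|_F\le R_1\sigma_j. \tag{4}$$
On interior blocks, the first bound improves to $R_1\delta\sigma_j$. Moreover,
$$\begin{gathered}\|\hat P-P\|_F,\ \|\hat Q-Q\|_F\le \frac{R_1\sigma_0}{\sqrt{n_2}},\qquad \|(I-\hat P)L_{11}(I-\hat Q)\|_*\le \frac{R_1\sigma_0^2}{\sqrt{n_2}},\\ \|(I-\hat P)L_{12}\|_F,\ \|L_{21}(I-\hat Q)\|_F\le R_1\sigma_0 .\end{gathered}\tag{5}$$

*Proof.* See Appendix B.

### D. Details for the Localization Sets

Let $\eta\in(0,1)$ be small. Choose a deterministic $u\in(0,1]$ such that whp
$$\#\{(i,j):0<|S_{ij}|\le u\}\le\eta^2n_2^2. \tag{6}$$
For constant $\eta$, a constant $u$ suffices because $\nu(\{0\})=0$. Set
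$$\theta=\frac{\eta u}{2R_1},\qquad \delta=\frac{\eta\theta}{b}. \tag{7}$$

Call block $j$ *resolved* if $\sigma_j\le\theta n_2$. The resolved blocks are those with $j<J$, for some $J\in\{0,\dots,K\}$. For a resolved block, let $\hat\Omega_j\subset\mathcal B_j$ be the set where $|\hat S|>\sigma_j/(\eta n_2)$. Define the set of matrices on $\mathcal B_j$
$$\mathcal S_j=\Big\{S':\ \|S'-\hat S_{[j]}\|_F\le R_1\sigma_j,\ \ \|S'_{\mathcal B_j\setminus\hat\Omega_j}\|_1\le4R_1\eta\sigma_jn_2\Big\}.$$
Let $\mathcal L_j$ consist of the matrices $L'$ on $\mathcal B_j$ that satisfy $\|L'-\hat L_{[j]}\|_F\le R_1\sigma_j$ and the constraint in the table. The last column is used only in the analysis.

| Block | Constraint | Subspace $\mathcal V_j$ |
|---|---|---|
| seed | $\Vert(I-\hat P)L'(I-\hat Q)\Vert_*\le\eta\sigma_0\sqrt{n_2}$ | $\{H:(I-P)H(I-Q)=0\}$ |
| upper strip | $\Vert(I-\hat P)L'\Vert_F\le\eta\sigma_j$ | $\{H:(I-P)H=0\}$ |
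| left strip | $\Vert L'(I-\hat Q)\Vert_F\le\eta\sigma_j$ | $\{H:H(I-Q)=0\}$ |
| interior | $\Vert L'-\hat L_{[j]}\Vert_F\le\eta\sigma_j$ | $\{0\}$ |

The localization set is the compact convex set
$$\mathcal K(\tilde Z,\tau)=\big\{D\circ X':\ X'_{[j]}\in\mathcal L_j+\mathcal S_j\text{ for }j<J,\quad \|X'_{[j]}\|_F\le bn_2\text{ for }j\ge J\big\}.$$

### E. Overall Algorithm

The constant $c_0>0$ below is provided by Lemma 3.

> **Algorithm 1 (Successive localization).** Input: $y$, $\mathcal A$ and a noise bound $\xi>0$.
>
> 1. Set $\tilde Z=0$ and $\tau=bn_2$.
> 2. While $\tau\ge4\xi/c_0$: replace $\tilde Z$ by a minimizer of $\|y-\mathcal A(Z')\|$ over $Z'\in\mathcal K(\tilde Z,\tau)$, and then halve $\tau$.
> 3. Output the estimates $\hat L,\hat S$ of Section II-C for the final $(\tilde Z,\tau)$.

## III. Asymptotic Performance Analysis

### A. Geometry of the Localization Sets

Write $\mathbb R^{\mathcal B}$ for the matrices supported on $\mathcal B$, and put $\mathcal B_K=\emptyset$. Define
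$$\mathcal T_J=\bigoplus_{j<J}\big(\mathcal V_j+\mathbb R^{\Omega\cap\mathcal B_j}\big)\ \oplus\ \mathbb R^{\mathcal B_J},\qquad 0\le J\le K .$$
These subspaces depend only on $(L,S)$. The dimensions of the $\mathcal V_j$ add up to
$$r(2w-r)+r(n_2-w)+r(n_1-w)=r(n_1+n_2-r).$$
Consequently,
$$\dim\mathcal T_0=w^2,\qquad \dim\mathcal T_J\le d+|\mathcal B_J|\quad(J\ge1). \tag{8}$$

**Lemma 2 (Localization).** Suppose (6) holds and $\|\tilde Z-Z\|_F\le\tau$. Then
$$Z\in\mathcal K(\tilde Z,\tau)\subset Z+\tau(\mathcal T_J+\mathcal E),$$
where, for a constant $C_1$ depending only on $R_1$,
$$\mathcal E=C_1K\,\big\{H'+H'':\ \|H'\|_F\le1,\ \|H'\|_1\le\eta n_2,\ \|H''\|_*\le\eta\sqrt{n_2}\big\}.$$

*Proof.* See Appendix B.

The iterates of Algorithm 1 depend on $\mathcal A$, but the sets $\mathcal T_J+\mathcal E$ do not. One event therefore controls all iterations.

**Lemma 3 (Restricted lower bound).** Let $\max\{\alpha^\star,\beta t^2\}<\alpha\le1$. There are constants $q,\eta,c_0>0$ such that, whp,
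$$\|\mathcal A(H)\|\ge c_0\qquad\text{for all }J\text{ and all }H\in\mathcal T_J+2\mathcal E\text{ with }\|H\|_F=1. \tag{9}$$

*Proof.* By (8), we can choose $q$ and $\alpha'<\alpha$ so that whp $\dim\mathcal T_J\le\alpha'n$ for all $J$. This fixes $K$. Condition on $(L,S)$.

Let $\Gamma$ be a standard Gaussian $n_1\times n_2$ matrix, and write $\omega(\mathcal C)=\mathbb E\sup_{H\in\mathcal C}\langle\Gamma,H\rangle$. For $x>0$, the inequality $|\Gamma_{ij}|\le x+\Gamma_{ij}^2/x$ gives
$$\langle\Gamma,H'+H''\rangle\le x\|H'\|_1+x^{-1}\|\Gamma\circ\Gamma\|_F\|H'\|_F+\|\Gamma\|\,\|H''\|_* .$$
Taking $x=\eta^{-1/2}$ yields $\omega(\mathcal E)\le5C_1K\sqrt\eta\,n_2$.

Split a unit $H\in\mathcal T_J+2\mathcal E$ along $\mathcal T_J$ and $\mathcal T_J^\perp$. The first component has norm at most one. The second lies in the projection of $2\mathcal E$, and projections do not increase $\omega$. The set of such $H$ thus has width at most $\sqrt{\alpha'n}+2\omega(\mathcal E)$.

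Let $G$ be a standard Gaussian $m\times n$ matrix. For small $\eta$, Gordon's theorem (F2) gives, whp, $\|G\operatorname{vec}H\|\ge\frac12(\sqrt\alpha-\sqrt{\alpha'})\sqrt n$ on all $K+1$ sets. Realize $\mathcal A$ as $(GG^T)^{-1/2}G$. Since $\|G\|\le3\sqrt n$ whp, (9) holds with $c_0=(\sqrt\alpha-\sqrt{\alpha'})/6$. ∎

### B. Guarantee for the Overall Algorithm

**Theorem 1 (Reduction).** Suppose Assumption 1 holds and a stable window decoder of size $t$ exists. Let $\max\{\alpha^\star,\beta t^2\}<\alpha\le1$. Then there are constants $K,\delta,C$, independent of $n$, for which the following holds whp. For every $\xi>0$ and every $\|e\|\le\xi$, Algorithm 1 stops after $O(\log(2+n/\xi))$ iterations, and
$$\|\hat L-L\|_F+\|\hat S-S\|_F\le C\xi. \tag{10}$$
In particular, when $e=0$, the estimates converge geometrically to $(L,S)$.

*Proof.* Choose $q,\eta,c_0$ by Lemma 3, and then $u,\theta,\delta$ by (6) and (7). We show that $\|\tilde Z-Z\|_F\le\tau$ throughout. It holds at the start by (3).

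Let $Z'$ be the next minimizer. Since $Z\in\mathcal K$, we have $\|\mathcal A(Z'-Z)\|\le2\xi$. Suppose that $\|Z'-Z\|_F>\tau/2$. The set $\mathcal E$ is convex and contains $0$, so Lemma 2 places $(Z'-Z)/\|Z'-Z\|_F$ in $\mathcal T_J+2\mathcal E$. Then (9) gives
$$\|Z'-Z\|_F\le2\xi/c_0\le\tau/2,$$
a contradiction.

At termination, $\tau<4\xi/c_0$. Summing (4) over the blocks gives (10) with $C=16R_1\delta^{-K}/c_0$. ∎

The condition $\beta t^2<\alpha$ says that the seed has fewer entries than there are measurements. It becomes negligible when many matrices are sensed together.

**Corollary 1 (Batches).** Under Assumption 1, suppose that a polynomial-time decoder satisfies the analogue of (2) for the entire matrix $X$. Let $T$ be fixed and $\alpha^\star+1/T<\alpha\le1$. Then $T$ independent copies of $(L,S)$ can be recovered in polynomial time from $\lfloor\alpha Tn\rfloor$ joint masked measurements, with the guarantee (10).

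*Proof.* Place the copies side by side and take each as one block. Treat every block as a seed, with its own projections and with $\sigma_j$ in place of $\sigma_0$. The seed cases of Lemmas 1 and 2 apply to each block. Now $\dim\mathcal T_J\le(\alpha^\star+o(1))Tn+n$, so the proofs of Lemma 3 and Theorem 1 apply, with constants depending on $T$. ∎

Thus, for any $\gamma$ and $\rho$, stable efficient recovery without compression implies stable efficient recovery at amortized rates arbitrarily close to $\alpha^\star$.

## IV. Convergence Analysis of a Window Decoder

**Theorem 2 (Stable RPCA at linear rank).** For every $\rho\in(0,1)$ and $\kappa\ge1$, there is $g_0\in(0,1/100]$ with the following property. If Assumption 1 holds, $\nu$ is symmetric and $\gamma/t\le g_0$, then Algorithm 2 is a stable window decoder of size $t$. Its error in (2) is at most $\sigma\sqrt{w/r}$.

In this section and in Appendix C, $L,S,X$ denote the $w\times w$ window, and $\tilde X=X+E$ with $\|E\|_F\le\sigma$. Put
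$$g=\frac rw,\qquad s=\frac{2\kappa w}{\sqrt r},\qquad \lambda=g^{1/6},\qquad \ell=1+\log\frac1g,\qquad \mu=\lambda\sqrt\ell .$$
The symbol $\lesssim$ hides constants that depend only on $\rho$ and $\kappa$. We take $g$ small in terms of these two parameters.

The law of the window is invariant under left and right rotations. We may therefore again write $L=U\Sigma V^T$ with independent uniform factors, so that $P=UU^T$ and $Q=VV^T$. Applying (F1) to the first $w$ rows of the original factors shows that, whp,
$$s/(4\kappa^2)\le\mathsf s_r(L)\le\|L\|\le s. \tag{11}$$
Let $\psi(x)=h\tanh(x/h)$ with $h=g^{-1/4}$, applied entrywise.

> **Algorithm 2 (Window decoder).** Input: $\tilde X$ and $\sigma$.
>
> Let $P_0,Q_0$ project onto the leading $r$ left and right singular vectors of $\psi(\tilde X)$. Set $M=0$ and $\tau=s\sqrt r$. While $\sigma\le\lambda^3\tau$, repeat the following steps.
>
> 1. Let $M_1$ minimize $\|\tilde X-Y\|_1$ subject to $\|Y\|\le s$, $\|Y-M\|_F\le\tau$ and $\|Y-M\|_*\le\sqrt{2r}\,\tau$.
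> 2. For each $i$, let $z_i$ minimize $w^{-1/2}\|\tilde X_{i\cdot}-z\|_1+\lambda\|z-M_{i\cdot}\|$ over the row space of $P_0M_1$. Row $i$ of $M_2$ is $z_i$ if $\|z_i\|\le\sqrt w/\lambda$, and zero otherwise.
> 3. Form $M_3$ in the same way column by column, using the column space of $M_1Q_0$.
> 4. Let $Q'$ project onto the row space of $P_0M_3$. Replace $M$ by $\Pi_s(M_2Q')$ and halve $\tau$.
>
> Output $M$.

Step 1 makes the error small in $\ell_1$, although it may remain concentrated on a few rows and columns. Steps 2–4 remove the concentrated part.

**Lemma 4 (Contraction).** Whp, the following holds simultaneously for all $E,\sigma,\tau,M$. If $\|E\|_F\le\sigma\le\lambda^3\tau$, $\operatorname{rank}M\le r$ and $\|M-L\|_F\le\tau$, then Steps 1–4 produce a matrix of rank at most $r$ within Frobenius distance $\tau/2$ of $L$.

*Proof.* See Appendix C.

*Proof of Theorem 2.* By (11), the conditions on $M$ in Lemma 4 hold at the start, and the lemma preserves them. At termination, $\|M-L\|_F\le\tau<\sigma/\lambda^3=\sigma\sqrt{w/r}$. The number of iterations is $O(\log(2+w/\sigma))$. ∎

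## V. The Optimal Phase Transition

We return to the full matrices. Call the model *continuous* if $\nu$ and the diagonal of $\Sigma$ have densities. The Gaussian-product and Bernoulli–Gaussian model is continuous.

### A. Necessary Condition for Recovery

The following converse is a dimension count of the kind used in [6].

**Lemma 5.** In a continuous model, take any $m$ noiseless linear measurements chosen independently of $(L,S)$, and any measurable decoder. The probability that $m<d$ and the decoder returns $(L,S)$ is zero.

*Proof.* Condition on the measurement operator and on $\Omega$, with $m<d$. The parameter $(U,\Sigma,V,S_\Omega)$ has a density on a connected real-analytic manifold of dimension $d$. The map from this parameter to $y$ is analytic. It therefore has constant rank, at most $m$, on an open set of full measure. In suitable local coordinates it is a projection whose fibers have positive dimension.

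Apart from a null set, the success set meets each fiber in finitely many points, since $L$ determines its SVD up to signs and order. By Fubini's theorem, the success set is null. ∎

### B. Sufficient Condition for Recovery

**Theorem 3 (Optimal phase transition).** For $\rho\in(0,1)$ and $\kappa\ge1$, let $\gamma_0=g_0^2>0$. Suppose Assumption 1 holds, $\nu$ is symmetric, $\gamma<\gamma_0$ and $\alpha^\star<1$.

1. For every $\alpha\in(\alpha^\star,1]$, there is a mask whose number of levels and dynamic range are independent of $n$, and for which Algorithms 1 and 2 run in polynomial time and satisfy (10) whp.
2. If the model is continuous and $\alpha<\alpha^\star$, then for every nonadaptive linear measurement scheme and every decoder, the probability of recovery tends to zero.

*Proof.* Take $t=\gamma/g_0\in(\gamma,1)$. Theorem 2 provides a stable window decoder of size $t$, and
$$\beta t^2\le\gamma^2/g_0^2<\gamma<\alpha^\star .$$
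Part 1 now follows from Theorem 1. Part 2 follows from Lemma 5 because $d/n\to\alpha^\star$. ∎

**Remark 1.** With the MMSE sparse denoiser, the necessary condition in [1, Sec. IV-A] for global convergence of the ITMP state evolution forces $\alpha\ge\sup_{v>0}\operatorname{MSE}_S(v)/v$. For a Bernoulli–Gaussian prior, this supremum is the message passing threshold of ordinary compressed sensing, which exceeds $\rho$ [8]. It does not depend on $\gamma$, so it exceeds $\alpha^\star$ for all small $\gamma$.

### C. Recovery from $d+1$ Measurements

If the number of mask levels may grow, the surplus shrinks to a single measurement.

**Theorem 4.** In the setting of Theorem 3, suppose that $\nu$ has a bounded density and that $k$ is given. Let $e=0$ and
$$m=r(n_1+n_2-r)+k+1 .$$
There is a deterministic mask for which, whp, Algorithm 1 recovers $(L,S)$ to any accuracy $2^{-p}$ in $O(n\log n+p)$ iterations.

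*Proof.* Take $t$ as above and a constant $q<\rho(1-t)(1-\beta t)$. Keep a bounded number of strips, but make each interior entry its own block. Then $K\le n$. Lemmas 1 and 2 remain valid with the same $R_1$ and $C_1$.

Whp, $\dim\mathcal T_J\le m$ for every $J$:

- For $J=0$, this follows from $\beta t^2<\alpha^\star$.
- If $\mathcal B_J$ is a strip, then $\dim\mathcal T_J\le d-|\operatorname{supp}S_{22}|+qn\le d$.
- In the remaining cases $|\mathcal B_J|\le1$, and (8) applies.

Take $\eta=n^{-6}$ and $u=n^{-2}$. Whp no nonzero entry of $S$ has magnitude at most $u$, so (6) holds. By (7), $\delta=\Theta(n^{-14})$.

Condition on $(L,S)$, and use the Gaussian matrix $G$ from Lemma 3. By the last part of (F1), its restriction to $\mathcal T_J$ has least singular value at least $n^{-2}$, except with probability $O(n^{-3/2})$. A union bound gives, whp, $\|\mathcal A(H)\|\ge n^{-3}\|H\|_F$ on every $\mathcal T_J$.

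The set $\mathcal E$ has Frobenius radius $O(K\eta n_2)=O(n^{-4})$. Hence (9) holds with $c_0=n^{-3}/2$. The proof of Theorem 1 now gives (10) with $C=n^{O(n)}$. Choose $\xi=2^{-p}/C$. ∎

By Lemma 5, this number of measurements is optimal to within one for continuous models. The mask has exponential dynamic range, so Theorem 4 concerns noiseless recovery only.

## VI. Conclusions

For every sparsity level and all sufficiently small rank fractions, we proved that the polynomial-time and information-theoretic thresholds of CRPCA with designed measurements both equal the degrees of freedom. In this regime the unknown support does not increase the required sampling rate. Its cost appears in the noise constant.

The results have three limitations. The constant $\gamma_0$ is small and depends on $\rho$ and $\kappa$; beyond it, our guarantees are conditional on an uncompressed decoder. The dynamic range and the noise constant are bounded in $n$, but our bounds on them are large and diverge as $\alpha\downarrow\alpha^\star$. Finally, we make no claim that $\alpha^\star$ can be reached efficiently without a mask.

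## Appendix A. Useful Lemmas

**(F1)** [20] Let $a\ge a'$. The singular values of a standard Gaussian $a\times a'$ matrix $\Gamma$ lie in $\sqrt a\pm(\sqrt{a'}+x)$ with probability at least $1-2e^{-x^2/2}$. The matrix $\Gamma(\Gamma^T\Gamma)^{-1/2}$ is uniform among matrices with orthonormal columns. An $a\times a$ matrix with independent centered entries bounded by one has operator norm $O(\sqrt a)$, both whp and in expectation. Also, $\mathbb P(\mathsf s_{a'}(\Gamma)\le x)=O(x\sqrt a)$; the square case is [24], and deleting columns cannot decrease the least singular value.

**(F2)** [14], [15] Let $\mathcal C$ be a closed subset of the unit sphere of $\mathbb R^n$, and let $G$ be a standard Gaussian $m\times n$ matrix. With probability at least $1-e^{-x^2/2}$,
$$\min_{z\in\mathcal C}\|Gz\|\ge\sqrt{m-1}-\omega(\mathcal C)-x.$$

**(F3)** [20] Let $V$ be a uniform $w\times r$ matrix with orthonormal columns, $r<w$. If $f$ is 1-Lipschitz in Frobenius norm, then $\mathbb P(|f(V)-\mathbb Ef(V)|>x)\le2e^{-cwx^2}$ for an absolute constant $c>0$.

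**(F4)** [22], [23] For any $A,B$ of the same size,
$$\|A^+-B^+\|_F\le3\max\{\|A^+\|,\|B^+\|\}^2\|A-B\|_F .$$
If $P_A,P_B$ project onto their leading $r$ left singular vectors, then in both the operator and the Frobenius norm,
$$\|P_A-P_B\|\le \frac{C\|A-B\|}{\mathsf s_r(A)-\mathsf s_{r+1}(A)}$$
for an absolute constant $C$. This is the Davis–Kahan theorem applied to the symmetric dilations.

**(F5)** Let $A$ have rank $r$ and row projection $Q$, and let $Q'$ be an orthogonal projection of rank at most $r$. Then
$$\|Q-Q'\|_F^2\le2(r-\operatorname{tr}QQ')=2\|Q(I-Q')\|_F^2\le\frac{2\|A(I-Q')\|_F^2}{\mathsf s_r(A)^2}.$$

We also use $\|AB\|_*\le\|A\|_F\|B\|_F$ and $\langle A,B\rangle\le\|A\|\,\|B\|_*$.

## Appendix B. Proofs Related to the Localization

### A. Proof of Lemma 1

By (2), the error of $\hat L$ on strip $j$ is at most $R\sigma_j$. By (3), $L_{11}$ belongs to the set onto which the seed estimate is projected. Hence $\|\hat L_{11}-L_{11}\|_F\le2R\sigma_0$.

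It follows that $(I-\hat P)L_{11}$ and $L_{11}(I-\hat Q)$ have Frobenius norm at most $2R\sigma_0$. Then (F5) gives the projection bounds in (5). The nuclear norm bound follows from
$$(I-\hat P)L_{11}(I-\hat Q)=\big[(I-\hat P)L_{11}\big]\,L_{11}^+\,\big[L_{11}(I-\hat Q)\big].$$

Since $L$ and $L_{11}$ have the same rank,
$$L_{12}=PL_{12},\qquad L_{21}=L_{21}Q,\qquad L_{22}=L_{21}L_{11}^+L_{12}.$$
Thus $(I-\hat P)L_{12}=(P-\hat P)L_{12}$, and similarly for $L_{21}$. Together with (3), this completes (5).

Let $j'$ be the index of the last strip. Because $\delta\le1/2$, the errors of $\hat L_{12}$ and $\hat L_{21}$ are at most $2R\sigma_{j'}$. Clipping does not increase them. By (F4), $\|\hat L_{11}^+-L_{11}^+\|_F=O(\sigma_0/n_2)$.

In both $L_{22}$ and $\hat L_{22}$, the outer factors have operator norm at most $b\sqrt{n_2}$, and the middle factor at most $b/\sqrt{n_2}$. Replacing one factor at a time gives $\|\hat L_{22}-L_{22}\|_F=O(\sigma_{j'})$. For interior $j$ we have $\sigma_{j'}\le\delta\sigma_j$. Finally, $\hat S-S=(\tilde X-X)-(\hat L-L)$. ∎

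### B. Proof of Lemma 2

*Step 1: $Z$ belongs to $\mathcal K$.* The unresolved blocks satisfy their constraint by (3). Let $j$ be resolved. Since $R_1\theta\le\eta$ and $R_1\delta\le\eta$, Lemma 1 gives $L_{[j]}\in\mathcal L_j$.

For the sparse part, let $\Lambda=(\Omega\cap\mathcal B_j)\setminus\hat\Omega_j$ be the missed support. The threshold satisfies $\sigma_j/(\eta n_2)\le\theta/\eta\le u/2$. Each index in $\Lambda$ therefore has $0<|S|\le u$ or $|S-\hat S|>u/2$. By (4), (6) and (7),
$$|\Lambda|\le\eta^2n_2^2+4R_1^2\sigma_j^2/u^2\le2\eta^2n_2^2 .$$
Consequently,
$$\|S_\Lambda\|_1\le\sqrt{|\Lambda|}\,R_1\sigma_j+|\Lambda|\frac{\sigma_j}{\eta n_2}\le4R_1\eta\sigma_jn_2 ,$$
and $S_{[j]}\in\mathcal S_j$.

*Step 2: The inclusion.* Let $D\circ X'\in\mathcal K$. On block $j$, the matrix $(D\circ X'-Z)/\tau$ equals $(X'-X)_{[j]}/\sigma_j$.

Block $J$ is contained in $\mathcal T_J$. If $j>J$, then $\sigma_j>\theta n_2/\delta$, so this block has Frobenius norm at most $2b\delta/\theta=2\eta$. Its nuclear norm is then at most $2\eta\sqrt{n_2}$.

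Now let $j<J$ and write $X'_{[j]}=L'+S'$. The part of $(S'-S_{[j]})/\sigma_j$ on $\Omega$ lies in $\mathcal T_J$. The remainder has Frobenius norm at most $2R_1$. By (4), $|\hat\Omega_j\setminus\Omega|\le R_1^2\eta^2n_2^2$. Cauchy–Schwarz on this set and the constraint off $\hat\Omega_j$ bound the $\ell_1$ norm of the remainder by $(2R_1^2+4R_1)\eta n_2$.

Put $H=(L'-L_{[j]})/\sigma_j$, so that $\|H\|_F\le2R_1$. The seed is resolved, so (5) bounds $\|\hat P-P\|_F$ and $\|\hat Q-Q\|_F$ by $\eta\sqrt{n_2}/2$. We bound the component of $H$ orthogonal to $\mathcal V_j$ in each case.

- On the seed, it is
$$(I-P)H(I-Q)=(I-\hat P)H(I-\hat Q)+(\hat P-P)H(I-\hat Q)+(I-P)H(\hat Q-Q).$$
Its nuclear norm is at most $(2+2R_1)\eta\sqrt{n_2}$.
- On an upper strip, it is $(I-\hat P)H+(\hat P-P)H$, with nuclear norm at most $(2+R_1)\eta\sqrt{n_2}$. Left strips are symmetric.
- On an interior block, it is $H$, and $\|H\|_F\le2\eta$.

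Summing over the at most $K$ blocks proves the inclusion. ∎

## Appendix C. Proofs Related to the Window Decoder

### A. Properties of the Random Window

Define
$$\phi_{ij}(x)=|x|\,\mathbb I\{S_{ij}=0\}-\operatorname{sgn}(S_{ij})\,x,\qquad \Phi_i(z)=\sum_j\phi_{ij}(z_j),\qquad \Phi(H)=\sum_i\Phi_i(H_{i\cdot}).$$
By convexity, $|S_{ij}-x|-|S_{ij}|\ge\phi_{ij}(x)$. Define also the norm
$$\mathcal N(H)=\inf\Big\{\|H'\|_*+\sqrt g\sum_i\|H''_{i\cdot}\|:\ H=H'+H'',\ H''=H''Q\Big\}.$$

**Lemma 6.** Whp, the following statements and their transposes hold.

1. Every row of $V$ has norm at most $2\sqrt g$, and every column of $L$ has norm at most $4\kappa\sqrt w$.
2. $\|U^Tz\|\lesssim\sqrt\ell\,(\sqrt g\,\|z\|+\|z\|_1/\sqrt w)$ for all $z$.
3. $(1-\rho)\|H\|_1-\Phi(H)\lesssim\sqrt w\,\mathcal N(H)$ for all $H$.
4. $\|\psi(X)-aL\|\lesssim\lambda s$ for a deterministic $a\in[1-\rho,1]$.

*Proof.* Part 1 follows from the Gaussian representation in (F1), a chi-square tail bound for each row, and (11).

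*Part 2.* There are at most $e^{r\ell}$ sets of $r$ rows. By (F1) and a union bound, whp every $r\times r$ row submatrix of $U$ has norm $\lesssim\sqrt{g\ell}$. Sort the coordinates of $z$ by magnitude and split them into groups of $r$. The Euclidean norms of the groups sum to at most $\|z\|+\|z\|_1/\sqrt r$, which proves the claim.

*Part 3.* Condition on $V$. Each $\phi_{ij}$ is 1-Lipschitz and positively homogeneous. By symmetry of $\nu$, $\mathbb E\phi_{ij}(x)=(1-\rho)|x|$. Let
$$\Upsilon=\sup_{\mathcal N(H)\le1}\big(\mathbb E\Phi(H)-\Phi(H)\big).$$
Let $\epsilon$ be a matrix of independent random signs. Symmetrization and the contraction principle [21] give
$$\mathbb E\Upsilon\le2\,\mathbb E\sup_{\mathcal N(H)\le1}\langle\epsilon,H\rangle\le2\,\mathbb E\max\Big\{\|\epsilon\|,\ g^{-1/2}\max_i\|\epsilon_{i\cdot}V\|\Big\}\lesssim\sqrt w .$$
Here we used $\mathbb E\max_i\|\epsilon_{i\cdot}V\|\le\sqrt r+O(\sqrt{\log w})$, which follows from concentration for convex Lipschitz functions of signs [21].

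If $H^*$ attains $\Upsilon$, resampling $S_{ij}$ lowers $\Upsilon$ by at most $2|H^*_{ij}|$. Also $\|H^*\|_F\le g^{-1/2}$. The Efron–Stein inequality [21] gives $\operatorname{Var}\Upsilon\le4/g=O(1)$. Hence $\Upsilon\lesssim\sqrt w$ whp, and homogeneity completes the proof.

*Part 4.* Let $f(x)=\mathbb E\psi(x+S_{11})$, where $S_{11}$ is a single entry of $S$. The function $f$ is odd, with $0\le f'\le1$ and $|f''|\le1/h$. Put $a=f'(0)\ge1-\rho$ and $\chi(x)=f(x)-ax$. Then $\chi$ is odd and $|\chi'(x)|\le\min\{1,|x|/h\}$.

Given $L$, the entries of $\psi(X)-f(L)$ are independent, centered and bounded by $2h$. Its operator norm is therefore $\lesssim h\sqrt w\lesssim\lambda s$ whp. It remains to bound $\chi(L)$.

Fix $U$ satisfying Part 2, $\Sigma$ satisfying (11), and unit vectors $x,y$. On the convex set of matrices $V'$ whose rows $v'_j$ have norm at most $2\sqrt g$, consider
$$V'\mapsto x^T\chi(U\Sigma V'^T)\,y.$$
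Its gradient with respect to $v_j'$ is $y_j\Sigma U^Tz$, where $z=x\circ\chi'(U\Sigma v'_j)$. We have $\|z\|\le1$ and
$$\|z\|_1\le\|U\Sigma v_j'\|/h\le4\kappa\sqrt w/h.$$
By Part 2, the function has Lipschitz constant $\lesssim s\sqrt\ell\,g^{1/4}\lesssim\lambda s$.

Extend it to all $V'$ by first projecting onto the convex set. The extension has the same Lipschitz constant. It is odd, so its mean under uniform $V$ is zero. Apply (F3) and a union bound over $1/4$-nets for $x$ and $y$, each of size at most $9^w$. Since $V$ lies in the convex set whp, we obtain $\|\chi(L)\|\lesssim\lambda s$. ∎

### B. Proof of Lemma 4

We work on the event where (11) and Lemma 6 hold. The argument is deterministic. Recall that $\sqrt g=\lambda^3$. Write $H_i=M_i-L$ for $i=1,2,3$, and define
$$\|H\|_{\rm row}=\Big(\frac1w\sum_i\|H_{i\cdot}\|_1^2\Big)^{1/2}\le\min\Big\{\|H\|_F,\ \frac1{\sqrt w}\sum_j\|H_{\cdot j}\|\Big\}. \tag{12}$$
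The two bounds are the Cauchy–Schwarz and Minkowski inequalities.

*Step 0: The spectral estimate.* Let $\bar P$ be the leading rank-$r$ left projection of $\psi(X)$. By Lemma 6.4 and (F4), $\|\bar P-P\|\lesssim\lambda$. The $r$-th singular value gap of $\psi(X)$ is $\gtrsim s$. Since $\psi$ is 1-Lipschitz, (F4) also gives $\|P_0-\bar P\|_F\lesssim\sigma/s$. Thus
$$P_0=P+N+F,\qquad \|N\|\lesssim\lambda,\qquad \|F\|_F\lesssim\sigma/s, \tag{13}$$
and $\|(I+N)^{-1}\|\le2$.

*Step 1: The error of $M_1$ is small in $\ell_1$.* The matrix $L$ is feasible for the first program. Hence
$$\|H_1\|_F\le2\tau,\qquad \|H_1\|_*\le2\sqrt{2r}\,\tau,\qquad \|S+E-H_1\|_1\le\|S+E\|_1 .$$
The last inequality implies $\Phi(H_1)\le2\|E\|_1\le2w\sigma$. Lemma 6.3 now gives
$$\|H_1\|_1\lesssim\sqrt g\,w\tau. \tag{14}$$

*Step 2: A comparison matrix.* Let $\mathcal R$ be the row space of $P_0M_1$. The rows of $M_*=(I+N)^{-1}P_0M_1$ lie in $\mathcal R$. By (13) and $PL=L$,
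$$\Delta:=M_*-L=(I+N)^{-1}(PH_1+NH_1+FM_1).$$
The last two terms have Frobenius norm $\lesssim\lambda\tau$, because $\|M_1\|\le s$. For the first term, Lemma 6.2 and (14) give
$$\frac1{\sqrt w}\sum_j\|P(H_1)_{\cdot j}\|\lesssim\sqrt\ell\Big(\sqrt g\,\|H_1\|_F+\frac{\|H_1\|_1}{w}\Big)\lesssim\lambda\tau .$$
By (12),
$$\|\Delta\|_F\lesssim\tau,\qquad\|\Delta\|_{\rm row}\lesssim\lambda\tau. \tag{15}$$
Let $Q_{\mathcal R}$ project onto $\mathcal R$. Since $L(I-Q_{\mathcal R})=-\Delta(I-Q_{\mathcal R})$, (F5) gives $\|Q_{\mathcal R}-Q\|_F\lesssim\tau/s$.

*Step 3: Few rows are bad.* Call row $i$ *good* if
$$\Phi_i(z)\ge(1-\rho)\|z\|_1-\tfrac\lambda2\sqrt w\,\|z\|\qquad\text{for all }z\in\mathcal R. \tag{16}$$
Let $B$ be the number of bad rows. Form a matrix $H$ with a unit vector violating (16) in each bad row, and zeros elsewhere. Then $H=HQ_{\mathcal R}$. The decomposition $H=H(I-Q)+HQ$ gives
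$$\mathcal N(H)\le\sqrt B\,\|Q_{\mathcal R}-Q\|_F+\sqrt g\,B .$$
By Lemma 6.3, $\lambda B\lesssim\sqrt B\,\tau/s+\lambda^3B$. For small $\lambda$, this implies
$$B\lesssim\frac{\tau^2}{\lambda^2s^2}\lesssim\frac{\lambda^4\tau^2}{w}. \tag{17}$$

*Step 4: The row regressions.* Let $i$ be good, and put $v_i=z_i-(M_*)_{i\cdot}\in\mathcal R$. The triangle inequality gives
$$\begin{aligned}\|\tilde X_{i\cdot}-z_i\|_1-\|(\tilde X-M_*)_{i\cdot}\|_1&\ge\Phi_i(v_i)-2\|(E-\Delta)_{i\cdot}\|_1,\\ \|z_i-M_{i\cdot}\|-\|(M_*-M)_{i\cdot}\|&\ge\|v_i\|-2\|(M_*-M)_{i\cdot}\| .\end{aligned}$$
Optimality of $z_i$ and (16) therefore imply
$$(1-\rho)\frac{\|v_i\|_1}{\sqrt w}+\frac\lambda2\|v_i\|\le\frac{2\|(E-\Delta)_{i\cdot}\|_1}{\sqrt w}+2\lambda\|(M_*-M)_{i\cdot}\| .$$
By (15), the right side has Euclidean norm $\lesssim\lambda\tau$ as a vector indexed by $i$. On the good rows, the matrix with rows $z_i-L_{i\cdot}=v_i+\Delta_{i\cdot}$ thus has Frobenius norm $\lesssim\tau$ and $\|\cdot\|_{\rm row}$ norm $\lesssim\lambda\tau$.

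Two groups of rows remain.

- A good row that is set to zero had error at least $\sqrt w/(2\lambda)$, by Lemma 6.1. There are $\lesssim\lambda^2\tau^2/w$ such rows, and each has error at most $4\kappa\sqrt w$ afterwards.
- Each bad row of $M_2$ has error at most $2\sqrt w/\lambda$, and their number is bounded by (17).

Each group contributes $\lesssim\lambda\tau$ in Frobenius norm. Hence $\|H_2\|_F\lesssim\tau$ and $\|H_2\|_{\rm row}\lesssim\lambda\tau$. Applying Lemma 6.2 for $V$ to each row, and repeating the argument on the transposes, we obtain
$$\|H_2\|_F,\ \|H_3\|_F\lesssim\tau,\qquad \|H_2Q\|_F,\ \|PH_3\|_F\lesssim\mu\tau. \tag{18}$$

*Step 5: Assembly.* Put $Y=L(I-Q')$, so that $\|Y\|\le s$. From $P_0M_3(I-Q')=0$ and (13),
$$Y=-(I+N)^{-1}\big[FY+(P+N)H_3(I-Q')+FH_3(I-Q')\big].$$
By (13) and (18), the first two terms have Frobenius norm $\lesssim\mu\tau$. The third has nuclear norm $\lesssim\sigma\tau/s$. Taking the inner product with $Y$ gives
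$$\|Y\|_F^2\lesssim\mu\tau\|Y\|_F+\sigma\tau .$$
Since $\sigma\le\lambda^3\tau$, we get $\|Y\|_F\lesssim\mu\tau$. Then (F5) gives $\|Q'-Q\|_F\lesssim\mu\tau/s$.

Now
$$M_2Q'-L=(H_2Q-Y)+H_2(Q'-Q).$$
The first term has Frobenius norm $\lesssim\mu\tau$, and the second has nuclear norm $\lesssim\mu\tau^2/s$. Let $H_4=\Pi_s(M_2Q')-L$, so that $\|H_4\|\le2s$. Because $\Pi_s$ projects onto a convex set containing $L$,
$$\|H_4\|_F^2\le\langle H_4,\,M_2Q'-L\rangle\lesssim\mu\tau\|H_4\|_F+\mu\tau^2 .$$
Thus $\|H_4\|_F\lesssim\sqrt\mu\,\tau$. As $\mu\to0$ when $g\to0$, this is at most $\tau/2$ for sufficiently small $g_0(\rho,\kappa)$. Finally, $\operatorname{rank}\Pi_s(M_2Q')\le\operatorname{rank}Q'\le r$. ∎
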